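\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\RU}{{\mathrm U}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\vol}{{\mathrm{vol}}}
\renewcommand{\Re}{{\mathrm{Re}}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of the stability of gamma factors]{A short proof of the
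stability of Rankin-Selberg gamma factors for $\Sp(2n)$, $\wt{\Sp}(2n)$ and $\RU(n,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof that the Rankin-Selberg gamma factors of generic
representations of $p$-adic symplectic, metaplectic and even quasi-split unitary
groups are stable under twists by highly ramified characters. One argument covers
the three families, in every residue characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a $p$-adic field, let $n\ge 2$, and let $\wt G$ be one of the groups
$\Sp_{2n}(F)$, $\wt{\Sp}_{2n}(F)$, $\RU_{E/F}(n,n)$. In the last case $E/F$ is a
quadratic extension, and in the first two we put $E=F$. To a generic representation
$\pi$ of $\wt G$ and a quasi-character $\eta$ of $E^\times$, the zeta integrals of
\cite{GRS1,GRS2,BAS} attach a gamma factor $\gamma(s,\pi,\eta,\psi)$. We prove the
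following theorem, in which $\CP_E$ is the maximal ideal of the integers of $E$ and
$\psi_U$ is the generic character defined below.

\begin{thm}\label{main}
Let $\pi$ and $\pi'$ be irreducible smooth $\psi_U$-generic representations of
$\wt G$, genuine in the metaplectic case, whose central characters agree. There is
an integer $l\ge1$ such that
$$\gamma(s,\pi,\eta,\psi)=\gamma(s,\pi',\eta,\psi)$$
for every quasi-character $\eta$ of $E^\times$ which is nontrivial on $1+\CP_E^l$.
\end{thm}

For odd $p$, and for unramified unitary groups when $p=2$, this is the main theorem
of Zhang \cite{Zh1}. Here $p$ is arbitrary. In the unitary case the condition on
$\eta$ holds in particular when $\eta|_{F^\times}$ is highly ramified.

Zhang's proof follows Baruch \cite{Ba}. It controls the Whittaker functions of Howe
vectors by a root-by-root analysis of Bruhat cells, and then evaluates both sides of
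the functional equation on special test data. His later papers \cite{Zh2,Zh3}, which
concern supercuspidal representations, replace the root analysis by the theory of
partial Bessel integrals of Cogdell, Shahidi and Tsai \cite{CST}. They keep the Howe
vectors and the evaluation of the intertwining operator, and \cite{Zh3} obtains
stability for $\RU_{2r+1}$ in this way. For the linear groups there is a second
route. Kaplan \cite{Ka} and Morimoto \cite{Mo} use multiplicativity and global
arguments to identify the Rankin-Selberg factors with those of Shahidi, whose
stability is proved in \cite{CKPSS,KK}; see also \cite{DS}. For the parallel results
on $\GL_n\times\GL_m$ and on the doubling method, see \cite{JS} and \cite{RS,Br}.

Our proof does not compute the gamma factors or their difference. We find Whittaker
functions $W,W'$ of $\pi,\pi'$, independent of $\eta$ and equal to $1$ at the
identity, such that the translates of $W$ and $W'$ by any element of the maximal
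unipotent subgroup $U$ have the same zeta integral against \emph{every} Schwartz
function and \emph{every} section, once $\eta$ is highly ramified. This applies to
both sides of the functional equation, and it remains only to see that one of these
integrals is not zero. The main step is Lemma \ref{compact}, a direct consequence of
the compactness of the flag variety, which takes the place of the analysis in
\cite[\S3]{Zh1}. We need no Howe vectors, no ordering of roots, no cocycle formulas
and no value of the intertwining operator. Apart from the basic structure of the
groups, we quote only Proposition \ref{fe}, which defines the gamma factor.

Several of the ingredients are known. Averaging over large compact subgroups of $U$,
one Bruhat cell at a time, goes back to Casselman and Shalika \cite{CS}. It is used
for matrix coefficients and Bessel functions by Lapid and Mao \cite[\S2]{LM2},
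\cite{LM1}, and Proposition \ref{vanish} is an analogue of
\cite[Lemmas 5.13 and 5.14]{CST} for arbitrary smooth Whittaker functions. Lemma
\ref{weyl} is a case of the description of the Weyl elements supporting Bessel
functions, for which see \cite{CPS}. That a highly ramified character kills a
uniformly smooth error term is also the last step of \cite{CPS,Zh1,CST}. The proof
of Proposition \ref{nonzero} is the usual Fourier inversion argument, as in
\cite{JPSS}. Our contribution is the observation that compactness gives the
smoothness for all $U$-translates at once, and that this suffices for the theorem.

In \S1 we define the zeta integrals and write them in coordinates. In \S2 we
construct $W$ and $W'$. Theorem \ref{main} is proved in \S3.

\section*{Notations}

We write $x\mapsto\bar x$ for the generator of $\mathrm{Gal}(E/F)$, which is the
identity if $E=F$. Let $\CO_E$ be the ring of integers of $E$ and $|\cdot|$ the
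normalized absolute value of $E$. Right translation of functions is denoted by $\rho$.

\subsection*{The groups}
Let $J_k$ be the $k\times k$ matrix with ones on the antidiagonal and zeros
elsewhere, and put
$$G_k=\left\{g\in\GL_{2k}(E):{}^t\bar g\begin{pmatrix}&J_k\\-J_k&\end{pmatrix}g
=\begin{pmatrix}&J_k\\-J_k&\end{pmatrix}\right\},\qquad G=G_n.$$
Let $B=TU$ be the upper triangular Borel subgroup of $G$, with $T$ diagonal, and let
$Z=\{zI_{2n}:z\bar z=1\}$. For $g\in\GL_n(E)$ and a column
$\xi={}^t(\xi_2,\dots,\xi_n)\in E^{n-1}$, put
$$\bfm(g)=\diag(g,\,J_n{}^t\bar g^{-1}J_n),\qquad
r(\xi)=\bfm\begin{pmatrix}1&\\ \xi&I_{n-1}\end{pmatrix}.$$
Fix nontrivial additive characters $\psi$ of $F$ and $\psi_E$ of $E$, with
$\psi_E=\psi$ if $E=F$, and set
$$\psi_U(u)=\psi_E(u_{1,2}+\dots+u_{n-1,n})\,\psi(u_{n,n+1}),\qquad u\in U.$$

The group $\wt G$ is $G$ itself or, in the metaplectic case, its double cover. The
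preimage in $\wt G$ of $S\subset G$ is denoted by $\wt S$. The group $\wt Z$ is
central. The cover splits over every unipotent algebraic subgroup, and the splitting
is unique because all elements of such a subgroup are squares. We therefore regard
these subgroups as subgroups of $\wt G$. By uniqueness, this is compatible with
inclusions and with conjugation by $\wt G$.

\subsection*{Weyl group and Bruhat cells}
We identify the Weyl group with the group of permutations of $\{1,\dots,2n\}$
commuting with $i\mapsto 2n+1-i$, and use the same letter for an element and for a
representative in $\wt G$. The (relative) root in the matrix position $(i,k)$ is
positive exactly when $i<k$, and simple exactly when $k=i+1$. The element $w$ sends
it to the root in the position $(w(i),w(k))$. For a positive root $\alpha$, the
character $\psi_U$ is nontrivial on the root group $U_\alpha$ if and only if $\alpha$
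is simple.

Put $C(w)=\wt Bw\wt B$. The closure of a cell is a union of cells, and we write
$w'<w$ if $w'\ne w$ and $C(w')\subset\overline{C(w)}$. This is the Bruhat order. We
have $U=U_w^+U_w^-$, where $U_w^+$ (resp.\ $U_w^-$) consists of the $u\in U$ for
which $wuw^{-1}$ is upper (resp.\ lower) triangular. The map $u\mapsto\wt Bwu$ is a
homeomorphism of $U_w^-$ onto the subspace $\wt B\backslash C(w)$ of the compact
space $\wt B\backslash\wt G=B\backslash G$.

\subsection*{The group of rank one}
Let $H=\wt{\SL}_2(F)$ if $E=F$, and $H=G_1$ otherwise. Let $U^1$ and $\bar U^1$ be
the upper and lower unipotent subgroups of $H$, and let $A\subset H$ be the preimage
of the diagonal torus of $G_1$. The symbol $\tilde a$ always denotes an element of
$A$ lying over $\diag(a,\bar a^{-1})$, where $a\in E^\times$. Let $\delta(a)=|a\bar a|_F$
be the modulus character. Put
$\bfn(b)=\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)\in U^1$ for
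$b\in F$, and fix $w^1\in H$ over
$\left(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right)$. The embedding
$$G_1\to G,\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto
\begin{pmatrix}a&&b\\&I_{2n-2}&\\c&&d\end{pmatrix}$$
lifts to a continuous homomorphism $j:H\to\wt G$. We put $w_0=j(w^1)$. As a
permutation, $w_0$ is the transposition of $1$ and $2n$.

\section{Local zeta integrals and gamma factors}

\subsection{Definitions}
Let $\omega$ be the Weil representation of $H$ on the Schwartz space $\CS(E)$
attached to $\psi^{-1}$. In the unitary case it also depends on a splitting
character, which we fix and omit from the notation. It is a smooth representation,
and there is a quasi-character $\chi_1$ of $A$ such that
$$\omega(\tilde a)\phi(x)=\chi_1(\tilde a)\phi(xa),\qquad
\omega(\bfn(b))\phi(x)=\psi(-bx\bar x)\phi(x).$$
For a quasi-character $\eta$ of $E^\times$, let $I(s,\eta)$ be the space of smooth
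functions $f$ on $H$ with
$$f(u\tilde ah)=\chi_2(\tilde a)\eta(a)|a|^sf(h),\qquad u\in U^1,\ \tilde a\in A,\ h\in H.$$
Here $\chi_2=\delta^{1/2}|\cdot|^{-1/2}$, multiplied in the case $\wt G=\Sp_{2n}(F)$
by the genuine character of $A$ given by the Weil index. All that matters below is
that $\chi_1$ and $\chi_2$ do not depend on $s$ or $\eta$. A family
$f_s\in I(s,\eta)$ is a \emph{standard section} if its restriction to the preimage of
$G_1\cap\GL_2(\CO_E)$ is independent of $s$. A \emph{section} is a finite linear
combination of standard sections with meromorphic coefficients. The standard
intertwining operator $M_s$ takes sections of $I(s,\eta)$ to sections of
$I(1-s,\eta^*)$, where $\eta^*(a)=\eta(\bar a)^{-1}$.

Let $\pi$ be as in Theorem \ref{main}, with Whittaker model $\CW(\pi,\psi_U)$. For
$W\in\CW(\pi,\psi_U)$, $\phi\in\CS(E)$ and a section $f_s$, set
$$\Psi(W,\phi,f_s)=\int_{U^1\backslash G_1}\int_{E^{n-1}}
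W(r(\xi)j(h))\,\omega(h)\phi(\xi_n)\,f_s(h)\,d\xi\,dh.$$
If $E=F$, exactly two of the three factors are genuine in $h$, so their product is a
function on $G_1$. This is the integral of \cite[\S\S1.3, 1.4, 6.2]{Zh1}, with the
conjugation by the Weyl element $w_1$ of that paper carried out.

\begin{prop}[{\cite{GRS1,GRS2,Ka}; for unitary groups \cite{BAS}, \cite[\S\S2.3, 3]{Mo}}]\label{fe}
For a standard section $f_s$, the integral $\Psi(W,\phi,f_s)$ converges absolutely
when $\Re(s)$ is large and has a meromorphic continuation. By linearity it is then
defined for all sections. There is a meromorphic function $\gamma(s,\pi,\eta,\psi)$,
independent of $W$, $\phi$ and $f_s$, with
$$\Psi(W,\phi,M_sf_s)=\gamma(s,\pi,\eta,\psi)\,\Psi(W,\phi,f_s).$$
\end{prop}

\subsection{The integral in coordinates}
Let $X$ be either $w^1U^1$ or $\bar U^1$. The map
$(a,h)\mapsto\diag(a,\bar a^{-1})h$ identifies $E^\times\times X$ with an open subset
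of full measure in $U^1\backslash G_1$, on which the invariant measure is
$\delta(a)^{-1}d^\times a\,dh$ for a Haar measure $dh$ on $X\cong F$. We have
$r(\xi)j(\tilde a)=j(\tilde a)r(\xi a)$. Replacing $\xi$ by $\xi a^{-1}$, we obtain, in
the range of absolute convergence,
\begin{equation}\label{coord}
\Psi(W,\phi,f_s)=\int_X\int_{E^{n-1}}\left(\int_{E^\times}
W\big(j(\tilde a)r(\xi)j(h)\big)\nu(\tilde a)\eta(a)|a|^s\,d^\times a\right)
\omega(h)\phi(\xi_n)f_s(h)\,d\xi\,dh.
\end{equation}
Here $\nu=\chi_1\chi_2\delta^{-1}|\cdot|^{1-n}$ is a quasi-character of $A$ which is
independent of $s$ and $\eta$. The inner integrand does not depend on the choice of
$\tilde a$ over $a$.

\section{A smoothness property of partial Bessel functions}

\subsection{Weyl elements below $w_0$}

\begin{lem}\label{weyl}
If $w<w_0$ and $w\ne1$, there is a simple root $\alpha$ such that $w\alpha$ is
positive and not simple.
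\end{lem}

\begin{proof}
The lower left $n\times n$ block has rank $1$ on $C(w_0)$, hence rank at most $1$ on
its closure. So at most one $i\le n$ satisfies $w(i)>n$.

Suppose that there is no such $\alpha$. Then for each $i<2n$, either $w(i+1)=w(i)+1$
or $w(i+1)<w(i)$. Cut $\{1,\dots,2n\}$ after each $i$ of the second kind, obtaining
consecutive intervals $R_1,\dots,R_k$. Their images are disjoint intervals, and each
image begins below the end of the preceding one. Thus $w$ reverses the order of the
intervals. The partition is symmetric under $i\mapsto2n+1-i$, so
$w(R_m)=R_{k+1-m}$. Consequently $w(i)>n$ for every $i\le n$, except for those $i$
whose interval contains both $n$ and $n+1$. Since $n\ge2$, the lengths of the
intervals must be $(2n)$ or $(1,2n-2,1)$. Hence $w=1$ or $w=w_0$, a contradiction.
\end{proof}

\subsection{Averages of Whittaker functions}
Let $\zeta$ be the common central character of $\pi$ and $\pi'$. Let $\CW$ be the
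space of functions $D$ on $\wt G$ which are right invariant under some compact open
subgroup and satisfy
$$D(zug)=\zeta(z)\psi_U(u)D(g),\qquad z\in\wt Z,\ u\in U,\ g\in\wt G.$$
It contains the Whittaker models of both $\pi$ and $\pi'$.

\begin{lem}\label{compact}
Suppose that $D\in\CW$ vanishes on $C(w')$ for all $w'<w$. Then there is a compact
set $\Omega\subset U_w^-$ such that $D$ vanishes on $C(w)-\wt Bw\Omega$.
\end{lem}

\begin{proof}
Let $K$ be a compact open subgroup fixing $D$. The set $S=\{\wt Bg:D(g)\ne0\}$ is a
union of $K$-orbits in $\wt B\backslash\wt G$. All $K$-orbits are open, so $S$ is
closed. Hence $S\cap(\wt B\backslash\overline{C(w)})$ is compact. By hypothesis this
set lies in $\wt B\backslash C(w)\cong U_w^-$, and we take it for $\Omega$.
\end{proof}

Fix compact open subgroups $N_1\subset N_2\subset\cdots$ of $U$ whose union is $U$.
For $D\in\CW$, define the partial Bessel function
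$$D_m(g)=\frac1{\vol(N_m)}\int_{N_m}D(gu)\psi_U(u)^{-1}\,du.$$
It is a finite linear combination of right translates of $D$. Thus $D\mapsto D_m$
preserves $\CW$ and each Whittaker model. From the definition,
\begin{equation}\label{avg}
D_m(1)=D(1),\qquad D_m(gu)=\psi_U(u)D_m(g)\ \ (u\in N_m),\qquad (D_k)_m=D_m\ \ (k\le m).
\end{equation}

\begin{prop}\label{vanish}
Let $D\in\CW$ satisfy $D(1)=0$, and let $w<w_0$. Then $D_m$ vanishes on $C(w)$ for
all large $m$.
\end{prop}

\begin{proof}
We use induction on the Bruhat order, beginning with $w=1$. For $t\in\wt T$ we have
$D(tu)=\psi_U(tut^{-1})D(t)$. By orthogonality of characters, $D_m(t)$ equals $D(t)$
if $t$ lies in the closed set
$$T_m=\{t\in\wt T:\psi_U(tut^{-1})=\psi_U(u)\text{ for all }u\in N_m\},$$
and equals $0$ otherwise. If $t$ lies over $\bfm(\diag(a_1,\dots,a_n))$, it acts on
the simple root groups by the scalars $a_1/a_2,\dots,a_{n-1}/a_n$ and $a_n\bar a_n$.
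These scalars tend to $1$ as $m\to\infty$, uniformly for $t\in T_m$. In particular,
for large $m$ all the $a_i$ are units and $T_m$ is compact, and the intersection of
the decreasing sets $T_m$ is $\wt Z$. If $K$ is a compact open subgroup fixing $D$,
it follows that $T_m$ lies in the open set $\wt ZK$ for large $m$. But $D$ vanishes
on $\wt ZK$, because $D(1)=0$. So $D_m$ vanishes on $\wt T$, and hence on
$C(1)=U\wt T$.

Now let $w\ne1$, and take $\alpha$ from Lemma \ref{weyl}. By induction there is a $k$
such that $D_k$ vanishes on $C(w')$ for all $w'<w$. Let $\Omega$ be the compact set
given by Lemma \ref{compact} for $D_k$. Take any $m\ge k$ so large that $N_m$
contains $\Omega$ and an element $x\in U_\alpha$ with $\psi_U(x)\ne1$.

Suppose that $D_m(g)\ne0$ for some $g\in C(w)$. Since $D_m=(D_k)_m$, we have
$D_k(gu)\ne0$ for some $u\in N_m$. Then $gu\in\wt Bw\Omega$, and so
$g\in U\wt TwN_m$. By \eqref{avg}, $D_m(tw)\ne0$ for some $t\in\wt T$. The element
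$x'=(tw)x(tw)^{-1}$ lies in $U_{w\alpha}\subset U$, and $\psi_U(x')=1$. Therefore
$$\psi_U(x)D_m(tw)=D_m(twx)=D_m(x'tw)=D_m(tw),$$
which is a contradiction.
\end{proof}

\begin{cor}\label{smooth}
There are $W\in\CW(\pi,\psi_U)$ and $W'\in\CW(\pi',\psi_U)$ with $W(1)=W'(1)=1$, and
an open subgroup $A_0\subset A$, such that $D=W-W'$ satisfies
$$D(j(\tilde a\tilde a_0)w_0u)=D(j(\tilde a)w_0u)\qquad
\text{for all }\tilde a\in A,\ \tilde a_0\in A_0,\ u\in U.$$
\end{cor}

\begin{proof}
Choose a function with value $1$ at the identity in each Whittaker model, and let
$W,W'$ be their averages over $N_m$. For large $m$, Proposition \ref{vanish} shows
that $D=W-W'$ vanishes on $C(w)$ for all $w<w_0$. Let $\Omega\subset U_{w_0}^-$ be
given by Lemma \ref{compact}, and let $K$ be a compact open subgroup fixing $D$. The
compact set $w_0\Omega$ meets only finitely many cosets $gK$, so
$$A_0=\{\tilde a_0\in A: g^{-1}j(\tilde a_0)g\in K\text{ for all }g\in w_0\Omega\}$$
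is an open subgroup. The identity holds for $u\in\Omega$ by the definition of $A_0$.
It holds for $u\in U_{w_0}^--\Omega$ because both sides are zero. Finally, an element
$u^+\in U_{w_0}^+$ has the form $\diag(1,*,1)$ and commutes with $j(H)$, so replacing
$u$ by $u^+u$ multiplies both sides by $\psi_U(u^+)$. As $U=U_{w_0}^+U_{w_0}^-$, this
covers all $u\in U$.
\end{proof}

\section{Stability of $\gamma$-factors}

Fix $W$, $W'$, $D$ and $A_0$ as in Corollary \ref{smooth}. After shrinking $A_0$ we
may assume that $\nu$ is trivial on it. Choose $l\ge1$ such that the image of $A_0$
in $E^\times$, which is open, contains $1+\CP_E^l$. None of these choices involves
$\eta$.

\subsection{Equality of zeta integrals}

\begin{prop}\label{equal}
If $\eta$ is nontrivial on $1+\CP_E^l$, then
$$\Psi(\rho(u)W,\phi,f_s)=\Psi(\rho(u)W',\phi,f_s)$$
for all $u\in U$, all $\phi\in\CS(E)$ and all sections $f_s$ of $I(s,\eta)$.
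\end{prop}

\begin{proof}
By linearity and meromorphic continuation, we may assume that $f_s$ is standard and
that both integrals converge absolutely. Apply \eqref{coord} with $X=w^1U^1$. The
nonzero off-diagonal entries of $r(\xi)$ are in the positions $(i,1)$ and
$(2n,2n+1-i)$ with $2\le i\le n$, so $w_0^{-1}r(\xi)w_0\in U$. For $h=w^1\bfn(b)$ we
therefore have
$$r(\xi)j(h)u=w_0u',\qquad u'=\big(w_0^{-1}r(\xi)w_0\big)\,j(\bfn(b))\,u\in U.$$
Thus the inner integrals in \eqref{coord} for $\rho(u)W$ and $\rho(u)W'$ differ by
$$\int_{E^\times}D(j(\tilde a)w_0u')\,\nu(\tilde a)\eta(a)|a|^s\,d^\times a.$$
Choose $\tilde a_0\in A_0$ with $a_0\in1+\CP_E^l$ and $\eta(a_0)\ne1$. By Corollary
\ref{smooth}, the substitution $a\mapsto aa_0$ shows that this integral equals
$\eta(a_0)$ times itself. Hence it is zero.
\end{proof}

\subsection{A nonzero zeta integral}

\begin{prop}\label{nonzero}
For every $\eta$, there are a finite linear combination $V$ of the functions
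$\rho(u)W$ with $u\in U$, a function $\phi\in\CS(E)$ and a section $f_s$ of
$I(s,\eta)$ such that $\Psi(V,\phi,f_s)$ is a positive constant.
\end{prop}

\begin{proof}
Write $\xi_1=a$. For $V\in\CW(\pi,\psi_U)$, define a locally constant function on
$E^\times\times E^{n-1}$ by
$$\Phi_V(\xi_1,\dots,\xi_n)=V(j(\tilde a)r(\xi))\,\nu(\tilde a)\eta(a).$$
The element $g=j(\tilde a)r(\xi)$ lies over $\bfm(y)$, where $y$ is the identity
matrix with its first column replaced by ${}^t(\xi_1,\dots,\xi_n)$. For
$1\le i\le n-1$, let $Y_i$ be the subset where $\xi_{i+1}=\dots=\xi_n=0$, and put
$x_i(z)=\bfm(I_n+ze_{1,i+1})\in U$ for $z\in E$. Here the $e_{k,k'}$ are the matrix
units. On $Y_i$ we have
$$g\,x_i(z)\,g^{-1}=\bfm\Big(I_n+z\sum_{k\le i}\xi_ke_{k,i+1}\Big)\in U,$$
and the value of $\psi_U$ on this element is $\psi_E(z\xi_i)$. Given a compact open
set $L\subset E$, choose $\beta\in\CS(E)$ whose Fourier transform
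$x\mapsto\int_E\beta(z)\psi_E(zx)\,dz$ is the characteristic function $1_L$. Then
$P_{i,L}V=\int_E\beta(z)\rho(x_i(z))V\,dz$ is a finite linear combination of
$U$-translates of $V$, and
\begin{equation}\label{cut}
\Phi_{P_{i,L}V}=1_L(\xi_i)\,\Phi_V\quad\text{on }Y_i.
\end{equation}

Put $V_0=W$ and $V_i=P_{i,L_i}V_{i-1}$ for $1\le i\le n-1$, where $L_1,\dots,L_n$ are
chosen successively as follows. Since $W(1)=1$, there is a compact open neighborhood
$L_1\subset\CO_E^\times$ of $1$ on which $\Phi_W(\xi_1,0,\dots,0)=1$. For
$2\le i\le n$, let $L_i$ be a compact open neighborhood of $0$ such that $V_{i-1}$ is
fixed by $\bfm(I_n+xe_{i,1})$ for all $x\in L_i$. As $r$ is a homomorphism,
$\Phi_{V_{i-1}}$ does not change when $\xi_i\in L_i$ is replaced by $0$. By
\eqref{cut} and induction on $i$, the restriction of $\Phi_{V_i}$ to $Y_i$ is the
characteristic function of $L_1\times\dots\times L_i$. With $V=V_{n-1}$ and
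$\phi=1_{L_n}$, the product $\Phi_V\cdot\phi(\xi_n)$ is therefore the characteristic
function of $L_1\times\dots\times L_n$.

Let $X_0$ be a compact open subgroup of $\bar U^1$, with integral entries, such that
$X_0$ fixes $\phi$ and $j(X_0)$ fixes $V$. Let $f_s$ be the standard section which is
supported on the open and closed set $U^1AX_0$ and equals $1$ on $X_0$. Then
\eqref{coord} with $X=\bar U^1$ gives
$$\Psi(V,\phi,f_s)=\vol(X_0)\,\vol(L_1,d^\times a)\prod_{i=2}^n\vol(L_i)>0.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\eta$ be nontrivial on $1+\CP_E^l$. Then so is $\eta^*$. Take
$V=\sum_kc_k\rho(u_k)W$, $\phi$ and $f_s$ from Proposition \ref{nonzero}, and put
$V'=\sum_kc_k\rho(u_k)W'$. Proposition \ref{equal}, applied to $\eta$ and to
$\eta^*$, gives
$$\Psi(V,\phi,f_s)=\Psi(V',\phi,f_s),\qquad\Psi(V,\phi,M_sf_s)=\Psi(V',\phi,M_sf_s).$$
The two sides of the first equality are nonzero. Dividing the second equality by the
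first and using Proposition \ref{fe}, we get
$\gamma(s,\pi,\eta,\psi)=\gamma(s,\pi',\eta,\psi)$.\qed

\medskip
\noindent\textbf{Remark:} The normalized gamma factors of \cite{Ka,Mo} differ from
$\gamma(s,\pi,\eta,\psi)$ by a factor which depends on $\pi$ only through its central
character. Theorem \ref{main} therefore holds for them as well.

\end{document}
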